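\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gnc}{G_X^{-\infty}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Fibrewise excision by additivity]{Fibrewise excision in bounded \textit{G}-theory by additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
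We give a short proof of fibrewise excision in the bounded $G$-theory of Carlsson and Goldfarb, using only additivity and cofinality. The submodules that cut a filtered module along a covering form a directed set. Chains of them resolve the excision square by squares that are pushouts for trivial reasons. The proof applies to any categories of filtered modules with four closure properties, all of which the original proof also uses. For graded modules as originally defined, one of these properties rests on a lemma to which we give a counterexample, so for that definition our result is conditional. It is unconditional for a hereditary version of the definition, which agrees with the original exactly when the four properties hold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper simplifies the proof of the Fibrewise Bounded Excision Theorem of Carlsson and Goldfarb \cite[Theorem 4.2.8]{CG}. For metric spaces $X$ and $Y=Y_1\cup Y_2$, the theorem says that the following square is a homotopy pushout.
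\[
\begin{CD}
\Gnc(Y)_{<Y_1,Y_2} @>>> \Gnc(Y)_{<Y_1}\\
@VVV @VVV\\
\Gnc(Y)_{<Y_2} @>>> \Gnc(Y)
\end{CD}
\]
The lower right corner is the nonconnective $K$-theory of an exact category of modules filtered by the subsets of $X\times Y$. The other corners come from the modules supported near $Y_1$, near $Y_2$, or near both.

The proof in \cite{CG} follows the plan of C\'ardenas and Pedersen \cite{CP}. It builds quotient categories by a calculus of fractions, gives them exact structures, and applies Schlichting's localization theorem \cite{Sch} to both rows. It then passes to chain complexes and compares the two quotients by the Approximation Theorem. Localization for exact categories has since been generalized and reproved by Henrard and van Roosmalen \cite{HR}, Winges \cite{Wi}, and Harpaz and Marlowe \cite{HM}. An argument based on these results would still have to form two quotients and compare them.

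We use no quotient categories, chain complexes, localization or approximation. A \emph{cut} of a module $F$ is a submodule supported near $Y_1$ whose quotient is supported near $Y_2$. A chain of cuts breaks $F$ into a first piece near $Y_1$, a last piece near $Y_2$, and middle pieces near both. For modules equipped with such a chain, excision is therefore immediate from additivity. Since any two cuts lie in a third, the space of chains is contractible, and forgetting them does not change $K$-theory.

The closest earlier idea is that of Pedersen and Weibel \cite{PW85,PW89}, who treat the split exact case by comparing a bounded category with Thomason's double mapping cylinder. Chains of cuts play the role of that cylinder when extensions do not split. Applying additivity degreewise to a simplicial category of chains is a device of Waldhausen \cite[sections 1.5--1.6]{Wa}. The formula in Lemma \ref{L:ext} is adapted from \cite[Proposition 3.4.4]{CG}.

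There is one respect in which we fall short of the printed statement. Both proofs need four closure properties of the categories, listed in Definition \ref{D:system}. The important one is that a module can be cut into pieces that stay in the category. For the category $\G_X(Y)$ of graded modules, \cite{CG} deduces this from a lemma that is false as stated (Example \ref{E:counter}), and we do not know whether $\G_X(Y)$ has the four properties. We prove the following.
\begin{itemize}
\item Both assertions of \cite[Theorem 4.2.8]{CG} hold, for all spaces and Noetherian rings, for every system of categories with the four properties (Theorem \ref{T:main}).
\item Making gradedness hereditary gives such a system $\G^h_X$, with no further hypotheses. It equals $\G_X$ if $\G_X$ has the properties claimed for it in \cite{CG} (Proposition \ref{P:core}).
\item If one instead enlarges $\G_X(Y)$, by asking only for cuts along the given covering, excision holds even before delooping (Corollary \ref{C:large}).
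\end{itemize}
The proofs of these statements take only definitions from \cite{CG}.

\section{Elements of fibred control}

\subsection{Basic definitions}

Fix a Noetherian ring $R$ and a metric space $X$ with base point $x_0$, and put $|x|=d(x_0,x)$. Our spaces are subspaces of proper metric spaces, although properness is never used. Products have the max metric, and $S[r]$ is the closed $r$-neighbourhood of $S$. Modules lie in a fixed universe, and $K$-theory is formed in a larger one.

\emph{Enlargement data} $e=(b,\theta)$ consist of a number $b\ge0$ and a monotone function $\theta\colon[0,\infty)\to[0,\infty)$. For $U\subset X\times Y$ put
\[
U[e]=\bigcup_{(x,y)\in U}x[b]\times y[\theta(|x|)].
\]
Enlargement preserves unions, and the triangle inequality gives
\begin{equation}\label{E:enl}
\begin{gathered}
U[b,\theta][b',\theta']\subset U[b+b',\,\theta+\theta'(\cdot+b)],\\
z\in w[b,\theta]\ \Longrightarrow\ w\in z[b,\theta(\cdot+b)].
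\end{gathered}
\end{equation}
We write $U^+$ for $U[e]$ when $e$ does not depend on the variable subsets in the formula. The data $e$ may grow from one occurrence to the next.

\begin{Def}
A \emph{filtered module} is an $R$-module $F$ with submodules $F(U)$, increasing in $U\subset X\times Y$, such that $F(\emptyset)=0$ and $F(X\times Y)=F$. A homomorphism $f\colon F\to G$ is \emph{controlled} if $fF(U)\subset G(U^+)$ for all $U$. These form the additive category $\U_X(Y)$. A sequence $F'\xrightarrow{f}F\xrightarrow{g}F''$ in it is \emph{exact} if it is a short exact sequence of modules and, for all $U$,
\[
f^{-1}F(U)\subset F'(U^+),\qquad F''(U)\subset gF(U^+).
\]
\end{Def}

A submodule $A\subset F$ is always filtered by $A\cap F(U)$, and $F/A$ by the images of the $F(U)$. The two resulting filtrations on a subquotient agree. The exact sequences are those isomorphic to some $A\to F\to F/A$.

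This makes $\U_X(Y)$ an exact category. Indeed, each of the two displayed conditions is stable under composition. Pullbacks and pushouts are the usual submodules and quotients of direct sums. For the pullback along $h\colon P\to F''$, if $p\in P(U)$ then $hp$ lifts to $F(U^+)$. For the pushout along $h\colon F'\to P$, if $(0,p)$ is equivalent to $(z,p')\in F(U)\oplus P(U)$, then $z=fa$ with $a\in F'(U^+)$, and $p=p'+ha\in P(U^+)$.

We use the following fact about exact categories \cite[Corollaries 3.2 and 3.6]{Bu}, and call it the \emph{$3\times3$ lemma}. If the outer components of a map of short exact sequences are admissible monomorphisms, then so is the middle one, and the three cokernels form an exact sequence.

\begin{Def}
The full subcategory $\B_X(Y)$ consists of the $F$ that are
\begin{itemize}
\item \emph{split}: $F(U\cup V)\subset F(U^+)+F(V^+)$ for all $U,V$;
\item \emph{insular}: $F(U)\cap F(V)\subset F(U^+\cap V^+)$ for all $U,V$;
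\item \emph{lean over $X$}: for some $D$, $F(S\times Y)\subset\sum_{x\in S}F(x[D]\times Y)$ for all $S\subset X$;
\item \emph{locally finite}: $F(U)$ is finitely generated for all bounded $U$.
\end{itemize}
\end{Def}

\begin{Lem}\label{L:B}
$\B_X(Y)$ is closed under isomorphisms, direct summands and extensions. If $F$ and a submodule $A$ lie in $\B_X(Y)$, so does $F/A$.
\end{Lem}

\begin{proof}
The four conditions are invariant under isomorphism, the last because $R$ is Noetherian. Insularity passes to submodules and the other three pass to quotients, so all four pass to summands.

Let $q\colon F\to F/A$ be a quotient map, with $A$ and $F/A$ in $\B_X(Y)$. For $z\in F(U\cup V)$, write $qz=qz_1+qz_2$ with $z_1\in F(U^+)$ and $z_2\in F(V^+)$. Then $z-z_1-z_2\in A(U^+\cup V^+)\subset A(U^+)+A(V^+)$, so $F$ is split. The same argument, with a sum over $x\in S$, shows that $F$ is lean. For $z\in F(U)\cap F(V)$, write $qz=qw$ with $w\in F(U^+\cap V^+)$. Then $z-w\in A(U^+)\cap A(V^+)\subset A(U^+\cap V^+)$, so $F$ is insular. Local finiteness is clear.

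For the last claim, let $z_1\in F(U)$ and $z_2\in F(V)$ have the same image in $F/A$. As $A$ is split, $z_1-z_2=a_1-a_2$ with $a_1\in A(U^+)$ and $a_2\in A(V^+)$. The common image is then represented by $z_1-a_1=z_2-a_2\in F(U^+\cap V^+)$. So $F/A$ is insular.
\end{proof}

From now on, subcategories of $\B_X(Y)$ are full and contain $0$. Those closed under extensions carry the induced exact structure.

\subsection{Fibrewise supports}

A \emph{tube around} $C\subset Y$ is a set $(X\times C)[e]$. The tubes around $C$ are directed by inclusion, and an enlargement of one lies in another. A module $F$ is \emph{supported near $C$} if $F=F(W)$ for some such tube $W$. The middle term of an exact sequence is supported near $C$ if and only if both end terms are. The subscript $<C_1,\dots,C_n$ on a category selects the objects supported near every $C_i$.

Write $C\preceq D$ if $C\subset D[r]$ for some $r$. Subsets $C_1,C_2$ are \emph{antithetic} if $C_1[r]\cap C_2[r]\preceq C_1\cap C_2$ for all $r$. For an isometric embedding $i\colon C\to Y$, regarded as an inclusion, put $i_*F(U)=F(U\cap(X\times C))$.

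\begin{Lem}\label{L:supp}
\textup{(1)} If $C_1[r]\cap C_2[r]\preceq D$ for all $r$, then an insular module supported near both $C_1$ and $C_2$ is supported near $D$.

\textup{(2)} The functor $i_*\colon\U_X(C)\to\U_X(Y)$ is fully faithful, and preserves and reflects exactness. Its essential image contains all insular modules supported near $C$.
\end{Lem}

\begin{proof}
(1) By insularity, $F=F(W_1\cap W_2)$ for tubes $W_j$ around $C_j$. The tubes around a set $C$ and the sets $\{(x,y)\mid y\in C[\rho(|x|)]\}$, with $\rho$ monotone, are mutually cofinal. There is a monotone $\lambda$ with $C_1[r]\cap C_2[r]\subset D[\lambda(r)]$. Hence $W_1\cap W_2$ lies in a tube around $D$.

(2) Put $Z=X\times C$. The first claim holds because the enlargement of $T\subset Z$ inside $Z$ is $T[e]\cap Z$. If $F$ is insular and supported near $C$, there is an $e$ with $F(T)\subset F(T[e]\cap Z[e])$ for all $T\subset X\times Y$. Filter the same module over $Z$ by $F'(T)=F(T[e])$. By \eqref{E:enl}, $T[e]\cap Z[e]\subset(T^+\cap Z)[e]$. Thus $F(T)\subset i_*F'(T^+)$ and $i_*F'(T)\subset F(T[e])$, so $F\cong i_*F'$.
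\end{proof}

The next lemma contains the one estimate that drives excision.

\begin{Lem}\label{L:ext}
Let $F'\subset F$ have insular quotient $F''$. Let $W$ be a tube around $C$, and let $A''\supset F''(W)$ be a submodule of $F''$ supported near $C$. Then there is a tube $V\supset W$ around $C$ with the following property. For every submodule $A'\supset F'(V)$ of $F'$ there is a submodule $A\supset F(W)$ of $F$ such that $F'\to F\to F''$ induces exact sequences
\[
A'\to A\to A'',\qquad F'/A'\to F/A\to F''/A''.
\]
\end{Lem}

\begin{proof}
Let $q\colon F\to F''$ be the quotient map. By insularity there is a tube $V\supset W$ such that
\[
A''(T)\subset F''(V\cap T^+)=qF(V\cap T^+)
\]
for all $T$. Put
\[
A=A'+\bigl(F(V)\cap q^{-1}A''\bigr).
\]
Then $F(W)\subset A$, and $A\cap F'=A'+F'(V)=A'$. By the choice of $V$, every element of $A''(T)$ lifts to $A(T^+)$. So the first sequence is exact, and the $3\times3$ lemma gives the second.
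\end{proof}

\subsection{Gradings and closure properties}

Following \cite[Definition 3.4.3]{CG}, a \emph{grading} of $F\in\B_X(Y)$ assigns to each tube $W$, around any subset of $Y$, a submodule $\mathcal F(W)\in\B_X(Y)$. The assignment is monotone, and for some fixed data $(K,k)$
\[
F(W)\subset\mathcal F(W)\subset F\bigl((X\times C)[b+K,\theta+k]\bigr)
\quad\text{when } W=(X\times C)[b,\theta].
\]
The modules that admit a grading form the category $\G_X(Y)$.

For a module $F$ with fibre $Y\times[0,\infty)$, let $TF$ be its pushforward under the shift $(y,t)\mapsto(y,t+1)$. Put $T^\infty F=\bigoplus_{n\ge0}T^nF$, filtered summand by summand. The shift does not change control data, so $T^\infty$ is an exact endofunctor of $\U_X(Y\times[0,\infty))$.

\begin{Def}\label{D:system}
A \emph{system} $\HH$ assigns to each $Y$ a subcategory $\HH(Y)\subset\B_X(Y)$ closed under isomorphisms. It is \emph{admissible} if it has four properties.
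\begin{itemize}
\item[(E)] $\HH(Y)$ is closed under extensions.
\item[(H)] For $F\in\HH(Y)$ and a tube $W$ around any $C\subset Y$, there is a submodule $A\supset F(W)$, supported near $C$, with $A$ and $F/A$ in $\HH(Y)$.
\item[(I)] For an isometric embedding $i\colon C\to Y$ and $F\in\U_X(C)$, we have $F\in\HH(C)$ if and only if $i_*F\in\HH(Y)$.
\item[(S)] $\HH(Y\times[0,\infty))$ is closed under $T^\infty$.
\end{itemize}
\end{Def}

For $\G_X$, these properties are asserted or used in \cite[3.4.4, 3.4.8, 3.5.13 and 4.2.5]{CG}, respectively. Properties (E), (I) and (S) already enter the construction of the spectra. Property (H) is deduced there from the claim that $\mathcal F(U)$ is graded by $V\mapsto\mathcal F(U)\cap\mathcal F(V)$ \cite[Lemma 3.4.5 and Theorem 3.4.9(1)]{CG}. That claim fails.

\begin{Ex}\label{E:counter}
Let $R\ne0$, let $X$ be a point, and let $Y=\{1,2,\dots\}\times\{0,1,2\}$, with rows $L_0,L_1,L_2$. Let $F$ be free on elements $a_n$, for all $n\ge1$, and $b_n$, for $n$ not a square. Both are located at $(n,0)$, and $F(S)$ is spanned by the basis elements located in $S$. Put $b_n=0$ for $n=0,1,4,\dots$, and $c_n=a_n+b_n-b_{n-1}$. With $n$ ranging over the first coordinates of the points of $S$, define
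\[
\mathcal F(S)=
\begin{cases}
\langle a_n\rangle & \text{if } S\subset L_1,\\
\langle c_n\rangle & \text{if } S\subset L_2,\\
\langle a_n,b_n,b_{n-1}\rangle & \text{otherwise.}
\end{cases}
\]
This is monotone, and $F(S)\subset\mathcal F(S)\subset F(S[2])$. Each value is spanned by basis elements, up to the controlled automorphism $a_n\mapsto c_n$, $b_n\mapsto b_n$. So $\mathcal F$ is a grading.

The intersection $\mathcal F(L_1)\cap\mathcal F(L_2)$ has basis $v_j=\sum_{j^2<n\le(j+1)^2}a_n$. Divide the support of $v_j$ into its left and right halves. For fixed $D$ and large $j$, the $D$-neighbourhood of neither half contains the support of any $v_i$. So the intersection is not split, and cannot be a value of a grading.
\end{Ex}

The example refutes the argument for (H), not (H) itself. Property (S) is also unclear for $\G_X$, since the values of a grading need not have common splitting constants. We therefore build heredity into the definition.

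\begin{Def}
Take the union of all systems that satisfy (H), (I) and (S) and consist of modules isomorphic to graded ones. Let $\G^h_X$ be its closure under extensions.
\end{Def}

\begin{Prop}\label{P:core}
The system $\G^h_X$ is admissible. It equals $\G_X$ if and only if $\G_X$ is admissible. It contains every locally finite sum $\bigoplus_{z\in X\times Y}M_z$ of finitely generated modules, filtered by $U\mapsto\bigoplus_{z\in U}M_z$, and so contains all geometric modules.
\end{Prop}

\begin{proof}
Properties (H), (I) and (S) pass to unions. An object of $\G^h_X(Y)$ is a module with a finite chain of submodules whose successive quotients lie in the union. Property (H) follows from Lemma \ref{L:ext} by induction on the length of the chain. Property (I) holds because $i_*$ commutes with forming submodules and quotients, and (S) because $T^\infty$ is exact. This proves the first claim, and the second follows.

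The modules isomorphic to locally finite sums clearly satisfy (H), (S) and the forward implication in (I). Suppose $i_*F$ is isomorphic to such a sum. The sum lies in a tube around $C$, so each summand at $(x,y)$ can be moved to a point $(x,c)\in X\times C$ with $d(y,c)\le\rho(|x|)$, for one monotone $\rho$. The result is a locally finite sum $P$ over $X\times C$ with $i_*P\cong i_*F$. Hence $P\cong F$.
\end{proof}

\section{Cuts and additivity}

In this section $Y_1,Y_2$ are any subsets of $Y$, and $\M\subset\B_X(Y)$ is a subcategory closed under extensions and direct summands. We abbreviate the subscripts $<Y_1$, $<Y_2$ and $<Y_1,Y_2$ to $1$, $2$ and $12$. The letter $\alpha$ stands for any of these three or for the empty subscript.

\subsection{The directed set of cuts}

\begin{Def}\label{D:cut}
A \emph{cut} of $F\in\M$ is a submodule $A\in\M_1$ with $F/A\in\M_2$. The subcategory $\E\subset\M$ consists of the $F$ such that $F(W)$ lies in a cut for every tube $W$ around $Y_1$.
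\end{Def}

By Lemma \ref{L:ext}, $\E$ is closed under extensions. An object of $\M_1$ is a cut of itself, so $\E_1=\M_1$ and $\E_{12}=\M_{12}$.

\begin{Lem}\label{L:nested}
If $A\subset B$ are cuts of $F\in\E$, then $B/A\in\E_{12}$ and $F/A\in\E_2$.
\end{Lem}

\begin{proof}
The pushout $P$ of $F\leftarrow A\to B$ sits in exact sequences
\[
B\to P\to F/A,\qquad F\to P\to B/A.
\]
The first shows that $P\in\M$. The second is split by the sum map $P\to F$, so $B/A\in\M$. Being a quotient of $B$ and a submodule of $F/A$, it lies in $\M_{12}$.

Given a tube $W$ around $Y_1$, enlarge it so that $A\subset F(W)$, and choose a cut $B'\supset F(W)$. By the first part, $B'/A$ is a cut of $F/A$. It contains $(F/A)(W)$.
\end{proof}

Recall that an object of Waldhausen's category $S_m\E$ is a diagram $(F_{ij})_{0\le i\le j\le m}$ with $F_{ii}=0$ and all $F_{ij}\to F_{ik}\to F_{jk}$ exact. A \emph{cut} of this diagram is a subdiagram $(A_{ij})\in S_m\E$ in which each $A_{ij}$ is a cut of $F_{ij}$.

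\begin{Lem}\label{L:directed}
The cuts of an object of $S_m\E$ form a nonempty directed set under inclusion.
\end{Lem}

\begin{proof}
We may assume that $F_{ij}=F_j/F_i$ for submodules $0=F_0\subset\dots\subset F_m$. Any finitely many cuts lie in $(F_{ij}(W))$ for some tube $W$ around $Y_1$. So it suffices to find, for each $W$, a cut containing $(F_{ij}(W))$.

We construct a chain $A_0\subset\dots\subset A_m$ with $F_j(W)\subset A_j\subset F_j$, such that the quotient maps give exact sequences $A_{j-1}\to A_j\to B_j$ with $B_j$ a cut of $F_j/F_{j-1}$. We use induction on $m$, for all $W$ at once. Choose a cut $B_m$ containing $(F_m/F_{m-1})(W)$, and let $V\supset W$ be the tube given by Lemma \ref{L:ext}. The inductive hypothesis, applied with $V$, gives $A_0,\dots,A_{m-1}$. Lemma \ref{L:ext} then gives $A_m$.

For $i<j$, apply the $3\times3$ lemma to
\[
\begin{CD}
A_{j-1}/A_i @>>> A_j/A_i @>>> B_j\\
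@VVV @VVV @VVV\\
F_{j-1}/F_i @>>> F_j/F_i @>>> F_j/F_{j-1}.
\end{CD}
\]
By induction on $j$, the middle arrow is an admissible monomorphism with source in $\M_1$ and cokernel in $\M_2$. Its image $A_{ij}\cong A_j/A_i$ contains $F_{ij}(W)$, and these images form the required cut.
\end{proof}

\subsection{Connective excision}

We write $K$ for the connective $K$-theory spectrum. The \emph{Additivity Theorem} \cite[\S3]{Q} says that an exact sequence $f'\to f\to f''$ of exact functors between exact categories gives $f_*=f'_*+f''_*$ on $K$-groups.

\begin{Thm}\label{T:conn}
The following square is a homotopy pushout of spectra.
\[
\begin{CD}
K(\E_{12}) @>>> K(\E_1)\\
@VVV @VVV\\
K(\E_2) @>>> K(\E)
\end{CD}
\]
\end{Thm}

\begin{proof}
Let $\E^{(n)}_\alpha$ be the category of objects $F\in\E_\alpha$ equipped with a chain of cuts $A_0\subset\dots\subset A_n$. Morphisms preserve the chains. A sequence is exact if it is exact on $F$ and on each $A_l$. By the $3\times3$ lemma this is, up to equivalence, an extension closed subcategory of a category of diagrams in $\U_X(Y)$, so it is exact. Omitting and repeating cuts makes $\E^{(\bullet)}_\alpha$ a simplicial exact category.

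\emph{Step 1: for each $n$, the square of spectra $K(\E^{(n)}_\alpha)$ is a homotopy pushout.}
By Lemma \ref{L:nested} and the $3\times3$ lemma, taking $(A_0,A_1/A_0,\dots,F/A_n)$ is an exact functor
\[
\gr\colon\E^{(n)}_\alpha\longrightarrow(\E_1\cap\E_\alpha)\times(\E_{12})^n\times(\E_2\cap\E_\alpha),
\]
natural in $\alpha$. Up to isomorphism it has a section $s$, which equips a direct sum with its chain of partial sums. The identity of $\E^{(n)}_\alpha$ is filtered by the exact subfunctors obtained by intersecting with $A_0,\dots,A_n$. The sum of the successive quotients is $s\circ\gr$. By additivity, $K(\gr)$ is an equivalence.

As $\alpha$ varies, each of the $n+2$ factors on the right forms a square in which two parallel arrows are identities. Such squares are homotopy pushouts, and so is their product.

\emph{Step 2: forgetting the cuts is an equivalence $|K(\E^{(\bullet)}_\alpha)|\to K(\E_\alpha)$.}
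Realization commutes with loops on degreewise connected spaces. So both sides are connective spectra that are $\Omega$-spectra from the first space on, and it suffices to compare first spaces. These are the realizations of the source and target of
\[
N_p\,iS_m\E^{(n)}_\alpha\longrightarrow N_p\,iS_m\E_\alpha,
\]
where $N_p\,i$ denotes strings of $p$ isomorphisms. Fix $p$ and $m$, so that the target is a set. An isomorphism transports cuts uniquely. Hence the fibre over a string, as a simplicial set in $n$, is the nerve of the poset of cuts of its first object. This nerve is contractible by Lemma \ref{L:directed}. The map is thus a weak equivalence for all $p$ and $m$, and remains one after realization.

Realization preserves homotopy pushouts, so the two steps prove the theorem.
\end{proof}

To recognize cuts, note that a split module $F$ supported near $Y_1\cup Y_2$ satisfies $F=F(W_1)+F(W_2)$ for some tubes $W_j$ around $Y_j$. Consequently
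\begin{equation}\label{E:large}
F/A\text{ is supported near }Y_2\text{ whenever }A\supset F(W_1).
\end{equation}

\begin{Cor}\label{C:large}
Let $Y=Y_1\cup Y_2$ and $\M=\B_X(Y)$. Then the category $\E$, which satisfies connective excision, contains $\G_X(Y)$.
\end{Cor}

\begin{proof}
If $\mathcal F$ is a grading, then $\mathcal F(W)$ is a cut for every large tube $W$ around $Y_1$, by \eqref{E:large} and Lemma \ref{L:B}.
\end{proof}

\section{Fibrewise excision theorems}

\subsection{Cofinality and deloopings}

We need the \emph{Cofinality Theorem} \cite{St}, \cite[A.9.1]{TT}. Let $\N$ be a full, extension closed subcategory of an exact category $\M$. Suppose that for each $Q\in\M$ there is $Q'\in\M$ with $Q\oplus Q'\in\N$. Then $K_j(\N)\to K_j(\M)$ is bijective for $j\ge1$ and injective for $j=0$.

\begin{Lem}\label{L:defect}
Let $\N\subset\B_X(Y)_{<Y_1\cup Y_2}$ satisfy \textup{(E)} and \textup{(H)}. The total homotopy cofibre $D$ of the square of spectra $K(\N_\alpha)$ has $\pi_jD=0$ for $j\ge2$.
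\end{Lem}

\begin{proof}
Let $\M$ consist of the direct summands of objects of $\N$. It is closed under extensions, as one sees by adding complements to the two ends of an exact sequence. Form $\E$ as in Definition \ref{D:cut}. By (H) and \eqref{E:large}, $\N\subset\E\subset\M$.

Let $Q\in\M_1$ be a summand of $F\in\N$. By (H), $Q$ lies in a submodule $A\in\N_1$ of $F$, and restricting the projection shows that $Q$ is a summand of $A$. The same holds for $Y_2$. For $Q\in\M_{12}$, apply the two steps in succession. So the Cofinality Theorem applies to $\N_\alpha\subset\M_\alpha$, and hence also to $\E_\alpha\subset\M_\alpha$.

It follows that the cofibre of $K(\N_\alpha)\to K(\E_\alpha)$ has homotopy only in degree $0$. The total cofibre of the square of these four cofibres therefore has no homotopy above degree $2$. By Theorem \ref{T:conn}, that total cofibre is $\Sigma D$.
\end{proof}

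Now fix an admissible system $\HH$. We recall the delooping of \cite{PW85} and \cite[section 4.2]{CG}. By (I) there is a commutative square
\[
\begin{CD}
K\HH(Y) @>>> K\HH(Y\times[0,\infty))\\
@VVV @VVV\\
K\HH(Y\times(-\infty,0]) @>>> K\HH(Y\times\RR).
\end{CD}
\]
Since $T\cong\id$, we have $T^\infty\cong\id\oplus T^\infty$. By (S) and additivity, the two half-line corners are contractible. This gives a map $K\HH(Y)\to\Omega K\HH(Y\times\RR)$. The construction respects support conditions on $Y$, and is natural in them and in isometric embeddings. Iterating it, define
\[
\Gnc(Y)_{<C_1,\dots,C_n}=\hocolim_k\ \Omega^kK\bigl(\HH(Y\times\RR^k)_{<C_1\times\RR^k,\dots,C_n\times\RR^k}\bigr).
\]
With no support condition we write $\Gnc(Y)$. For $\HH=\G_X$ these are Definitions 4.2.6 and 4.2.7 of \cite{CG}.

\subsection{The excision theorem}

\begin{Thm}[Fibrewise Bounded Excision]\label{T:main}
Let $\HH$ be $\G^h_X$ or any other admissible system. For all subsets $Y_1,Y_2\subset Y$, the inclusions induce a homotopy pushout
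\[
\begin{CD}
\Gnc(Y)_{<Y_1,Y_2} @>>> \Gnc(Y)_{<Y_1}\\
@VVV @VVV\\
\Gnc(Y)_{<Y_2} @>>> \Gnc(Y)_{<Y_1\cup Y_2}.
\end{CD}
\]
If $Y=Y_1\cup Y_2$, the last corner is $\Gnc(Y)$. If moreover $Y_1$ and $Y_2$ are antithetic, there is a homotopy pushout
\[
\begin{CD}
\Gnc(Y_1\cap Y_2) @>>> \Gnc(Y_1)\\
@VVV @VVV\\
\Gnc(Y_2) @>>> \Gnc(Y).
\end{CD}
\]
\end{Thm}

\begin{proof}
Imposing a support condition preserves (E) and (H). So Lemma \ref{L:defect} applies to $\HH(Y\times\RR^k)_{<(Y_1\cup Y_2)\times\RR^k}$ and the subsets $Y_1\times\RR^k$ and $Y_2\times\RR^k$. Let $D_k$ be the resulting total cofibre. The total cofibre of the first square is $\hocolim_k\Omega^kD_k$. It is contractible, because $\pi_j\Omega^kD_k=0$ as soon as $j+k\ge2$.

For $C\subset Y$, Lemma \ref{L:supp}(2) and (I) show that
\[
i_*\colon\HH(C\times\RR^k)\longrightarrow\HH(Y\times\RR^k)_{<C\times\RR^k}
\]
is an equivalence of exact categories. Hence $\Gnc(C)\simeq\Gnc(Y)_{<C}$, naturally in $C$. If $Y_1$ and $Y_2$ are antithetic, so are their products with $\RR^k$, and Lemma \ref{L:supp}(1) gives $\Gnc(Y)_{<Y_1,Y_2}=\Gnc(Y)_{<Y_1\cap Y_2}$. So the second square is equivalent to the first.
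\end{proof}

\subsection{Coarse coverings and relative excision}

The variants in \cite[sections 4.3--4.4]{CG} are formal consequences. Let $\mathcal U$ be a finite family of subsets of $Y$, ordered by $\preceq$, with coarsely equivalent members identified. It is a \emph{coarse covering} if $Y\preceq\bigcup\mathcal U$. Closure under coarse intersections is used in the following form: any $C,C'\in\mathcal U$ have a lower bound $D\in\mathcal U$ with $C[r]\cap C'[r]\preceq D$ for all $r$.

\begin{Cor}\label{C:cover}
For a finite coarse covering $\mathcal U$ closed under coarse intersections, the map $\hocolim_{C\in\mathcal U}\Gnc(Y)_{<C}\to\Gnc(Y)$ is an equivalence.
\end{Cor}

\begin{proof}
We show that $\hocolim_{C\in\mathcal V}\Gnc(Y)_{<C}\to\Gnc(Y)_{<\bigcup\mathcal V}$ is an equivalence for each downward closed $\mathcal V\subset\mathcal U$, by induction on its size. This is clear if $\mathcal V$ is empty or has a greatest element. Otherwise $\mathcal V=\mathcal V_1\cup\mathcal V_2$ for smaller downward closed sets. Every chain lies in one of them, so the homotopy colimit over $\mathcal V$ is the homotopy pushout of those over $\mathcal V_1$ and $\mathcal V_2$ along that over $\mathcal V_1\cap\mathcal V_2$. By Lemma \ref{L:supp}(1), support near both $\bigcup\mathcal V_1$ and $\bigcup\mathcal V_2$ is the same as support near $\bigcup(\mathcal V_1\cap\mathcal V_2)$. Theorem \ref{T:main} completes the induction.
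\end{proof}

For $Y'\subset Y$ and a possibly empty list $\sigma$ of subsets, define $\Gnc(Y,Y')_{<\sigma}$ as the homotopy cofibre of $\Gnc(Y)_{<\sigma,Y'}\to\Gnc(Y)_{<\sigma}$.

\begin{Cor}
The first assertion of Theorem \ref{T:main} and Corollary \ref{C:cover} hold with $\Gnc(Y,Y')$ in place of $\Gnc(Y)$. The second square remains a homotopy pushout with each $\Gnc(C)$ replaced by $\Gnc(C,C\cap Y')$, provided $Y'$ is antithetic to $Y_1$, $Y_2$ and $Y_1\cap Y_2$.
\end{Cor}

\begin{proof}
The proofs of the first two statements are unchanged when support near $Y'$ is imposed throughout. Now take cofibres. Lemma \ref{L:supp} identifies the corners of the second square as before.
\end{proof}

\begin{Rem}
In \cite{CG} the relative spectra are defined by quotient categories and then identified with cofibres by localization. We neither use nor reprove that identification. The hypothesis that $Y'$ is antithetic to $Y_1\cap Y_2$ is not stated in \cite[Theorem 4.4.2]{CG}. We need it to identify the upper left corner.
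\end{Rem}

\section{Conclusion}

Fibrewise excision comes down to the directedness of the set of cuts. Additivity turns directedness into a connective pushout square, and the only role of the delooping is to remove a discrepancy in $K_0$ caused by direct summands. For a category already closed under summands, $\N=\E$ in Lemma \ref{L:defect}, and no delooping is needed. What remains open is whether $\G^h_X=\G_X$, a question about filtered modules on which the original proof depends as well.

\begin{thebibliography}{99}

\bibitem{Bu} T. B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem{CP} M. C\'ardenas and E. K. Pedersen, \emph{On the Karoubi filtration of a category}, $K$-Theory \textbf{12} (1997), 165--191.

\bibitem{CG} G. Carlsson and B. Goldfarb, \emph{Bounded $G$-theory with fibred control}, arXiv:1806.08677.

\bibitem{HM} Y. Harpaz and D. Marlowe, \emph{Keller sequences of exact $\infty$-categories}, arXiv:2609.01473.

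\bibitem{HR} R. Henrard and A.-C. van Roosmalen, \emph{Derived categories of (one-sided) exact categories and their localizations}, arXiv:1903.12647.

\bibitem{PW85} E. K. Pedersen and C. Weibel, \emph{A nonconnective delooping of algebraic $K$-theory}, Lecture Notes in Math. \textbf{1126}, Springer, 1985, 166--181.

\bibitem{PW89} E. K. Pedersen and C. Weibel, \emph{$K$-theory homology of spaces}, Lecture Notes in Math. \textbf{1370}, Springer, 1989, 346--361.

\bibitem{Q} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem{Sch} M. Schlichting, \emph{Delooping the $K$-theory of exact categories}, Topology \textbf{43} (2004), 1089--1103.

\bibitem{St} R. E. Staffeldt, \emph{On fundamental theorems of algebraic $K$-theory}, $K$-Theory (1989), 511--532.

\bibitem{TT} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

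\bibitem{Wa} F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. \textbf{1126}, Springer, 1985, 318--419.

\bibitem{Wi} C. Winges, \emph{Localisation theorems for the connective $K$-theory of exact categories}, preprint, 2025.

\end{thebibliography}

\end{document}
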